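\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{\textup{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\gdo}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\hol}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{Multiple polylogarithms, Pad\'e approximation and very-well-poised series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischler and Rivoal obtained Vasilyev's integrals of odd weight from a Pad\'e approximation problem for multiple polylogarithms, and asked for a problem of the same kind behind the series of Ball and Rivoal. We construct one in every weight $d\ge2$, odd or even, with $d+3$ independent integer parameters $h_0,\ldots,h_{d+2}$. We prove that its solution is unique up to proportionality if and only if $h_j+h_k\le h_0+1$ for all $1\le j<k\le d+2$, and we compute this solution. Its value at $1$ is the very-well-poised series with parameters $h_0,\ldots,h_{d+2}$. A special case answers the question of Fischler and Rivoal, and uniqueness supplies the non-vanishing determinant needed to deduce the Ball--Rivoal theorem.
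\end{abstract}

\maketitle

\section{Introduction}

Our aim is to obtain the very-well-poised hypergeometric series
\begin{equation}\label{eq:F}
F(\bh):=\sum_{k=0}^\infty(-1)^{(d+1)k}(h_0+2k)\prod_{j=0}^{d+2}\frac{\Gamma(h_j+k)}{\Gamma(1+h_0-h_j+k)},
\end{equation}
for any $d\ge 2$ and with independent positive integer parameters $\bh=(h_0;h_1,\ldots,h_{d+2})$, from Pad\'e approximants to multiple polylogarithms. We begin with some history. These series provide linear forms in $1$ and $\zeta(d),\zeta(d-2),\ldots$. Zudilin~\cite{zudilin} expressed them as multiple integrals. In the \emph{diagonal case} $h_0=3n+2$, $h_1=\cdots=h_{d+2}=n+1$, his theorem reads
\begin{equation}\label{eq:J}
n!^{d-1}F(\bh)=J_{d,n}:=\int_{[0,1]^d}\frac{\prod_{j=1}^dx_j^n(1-x_j)^n}{Q_d(x_1,\ldots,x_d)^{n+1}}\,\dd\mathbf{x},
\end{equation}
where $Q_0=1$ and $Q_j=1-Q_{j-1}x_j$. This settled Vasilyev's conjecture on the zeta values that occur in $J_{d,n}$. The choice
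\begin{equation}\label{eq:BRpar}
d=2r+3,\qquad h_0=(2\sigma+1)n+2,\qquad h_1=\cdots=h_{d+2}=\sigma n+1,
\end{equation}
with $\sigma$ large, leads to the theorem of Ball and Rivoal~\cite{BR,rivoal}: the odd zeta values span a space of infinite dimension over $\Q$.

Sorokin deduced the transcendence of $\pi$ and Ap\'ery's theorem from Pad\'e problems for multiple polylogarithms~\cite{sorokin1,sorokin2}. Building on this, Fischler and Rivoal~\cite[Theorem~1]{FR} solved such a problem whose remainder at $1$ is $J_{d,n}$, for odd $d$. In \cite[\S~6]{FR} they introduced functions $S_{r,n,\sigma}(z)$ that correspond in the same way to \eqref{eq:BRpar}. They asked for a Pad\'e problem solved by these functions, and for a proof of the Ball--Rivoal theorem along Sorokin's lines. We have not found an answer in the literature. The Pad\'e problems attached to well-poised series in \cite{firi,fischler18} involve polylogarithms of depth $1$ only. Those of Sorokin~\cite{sorokin3} and Kawashima~\cite{kawashima} deal with multiple polylogarithms, but they are designed for arguments close to~$0$.

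\bigskip

We use the notation of \cite{FR}. For positive integers $b_j$ and letters $a_j\in\{\ell,s\}$, let
$$
\li_{b_1\cdots b_p}^{a_1\cdots a_{p-1}}(z):=\sum\frac{z^{k_1}}{k_1^{b_1}\cdots k_p^{b_p}},
$$
where the $k_j$ are positive integers, with $k_j>k_{j+1}$ if $a_j=s$ and $k_j\ge k_{j+1}$ if $a_j=\ell$. These functions are continued to $\C\setminus[1,\infty)$. We write $\{w\}_j$ for the word $w$ repeated $j$ times. Three families are needed, and we index them by their weight: for $j\ge0$,
\begin{align*}
\lambda_{2j+1}&:=\li_{\{1\}_{2j+1}}^{\{s\ell\}_j},&
\mu_{2j+2}&:=\li_{2\{1\}_{2j}}^{\{s\ell\}_j},&
\nu_{2j+1}&:=\li_{1\{2\}_j}^{\{\ell\}_j},\\
\lambda_{2j+2}&:=\li_{\{1\}_{2j+2}}^{\{\ell s\}_j\ell},&
\mu_{2j+3}&:=\li_{2\{1\}_{2j+1}}^{\{\ell s\}_j\ell},&
\nu_{2j+2}&:=\li_{\{2\}_{j+1}}^{\{\ell\}_j}.
\end{align*}
We set $\lambda_0=\mu_0=1$, $\mu_1=0$, and $\lambda_k=\mu_k=0$ for $k<0$.

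\bigskip

Let us now state the Pad\'e problem. Write $d=2r+2$ or $d=2r+3$, with $r\ge0$. Since $F(\bh)$ is symmetric in $h_1,\ldots,h_{d+2}$, no series is lost by assuming, as we always do, that
$$
h_1\ge h_2\ge h_3\qquad\text{and}\qquad h_4\le h_5\le\cdots\le h_{d+2}.
$$
Put $e:=h_1+h_2+h_3-h_0-1$ and $e^\pm:=\max(\pm e,0)$. The unknowns are, for $0\le\rho\le r$,
$$
A_\rho\in\C[z]\ \text{ of degree}<h_3,\qquad B_\rho,\,C_\rho,\,D\in z^{-e^-}\C[z]\ \text{ of degree}<h_1,
$$
with $D=0$ if $d$ is even. (The degree of a Laurent polynomial is its highest exponent.) We form the functions
\begin{align*}
Z_j&:=\sum_{\rho=0}^r\Big[A_\rho\,\mu_{2\rho-2j+3}\Big(\frac1z\Big)+B_\rho\,\lambda_{2\rho-2j+2}\Big(\frac1z\Big)+C_\rho\,\lambda_{2\rho-2j+1}\Big(\frac1z\Big)\Big],\\
W_j&:=\sum_{\rho=0}^r\Big[-A_\rho\,\mu_{2\rho-2j+2}(z)+B_\rho\,\lambda_{2\rho-2j+1}(z)+C_\rho\,\lambda_{2\rho-2j}(z)\Big],\\
U_j&:=B_j+\sum_{\rho=j}^rA_\rho\,\nu_{2\rho-2j+1}(1-z),\qquad
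V_j:=C_j+\sum_{\rho=j}^rA_\rho\,\nu_{2\rho-2j+2}(1-z),
\end{align*}
and we denote by $X_1,\ldots,X_{d-1}$ the last $d-1$ terms of the list $V_0,U_0,\ldots,V_r,U_r$. Finally we set
\begin{align*}
d\text{ odd:}&\quad \xi:=\frac1z,\quad S:=Z_0+D,\quad \omega_0:=(r+2)(h_0+1)-\sum_{j=1}^{d+2}h_j,\quad\omega:=\omega_0;\\
d\text{ even:}&\quad \xi:=z,\quad S:=W_0,\quad \omega_0:=(r+1)(h_0+1)-\sum_{j=3}^{d+2}h_j,\quad\omega:=\omega_0+h_3-1.
\end{align*}
\emph{We assume throughout that $\omega_0\ge1$.} The problem $\calP(\bh)$ consists of the conditions
\begin{align}
S(z)&=\gdo(\xi^{\omega})&&\text{at }\xi=0,\label{eq:Pmain}\\
X_i(z)&=\gdo\big((1-z)^{h_{i+3}}\big)&&\text{at }z=1,\quad i=1,\ldots,d-1,\label{eq:Pone}\\
Z_j(z)&=\gdo(z^{h_2-1})&&\text{at }z=\infty,\quad j=1,\ldots,r+1,\label{eq:Pinf}\\
W_j(z)&=\gdo(z^{e^+})&&\text{at }z=0,\quad j=0,\ldots,r+1,\label{eq:Pzero}
\end{align}
where $j=0$ is omitted in \eqref{eq:Pzero} if $d$ is even.

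\medskip

There are $(r+1)h_3+d(h_1+e^-)$ unknown coefficients. Conditions \eqref{eq:Pone} and \eqref{eq:Pinf} give $\sum_{j\ge4}h_j$ and $(r+1)(h_1-h_2)$ linear equations. Conditions \eqref{eq:Pmain} and \eqref{eq:Pzero} give $\omega+h_1-1$ and $(r+1)|e|+e^+$ equations if $d$ is odd, and $\omega+e^-$ and $r|e|+e^+$ if $d$ is even. In both cases the unknowns outnumber the equations by exactly one, so a non-zero solution exists. Our main result decides when it is unique. Let
$$
n_{j,k}:=h_0+1-h_j-h_k\qquad(1\le j<k\le d+2).
$$
For $1\le i\le d$, let $\mathcal J_i$ be the set $\{i+3,\ldots,d+2\}$, with $i+1$ adjoined if $d-i$ is odd. Its cardinality is even, and we put $\omega_i:=\frac12\sum_{j\in\mathcal J_i}(h_0+1-2h_j)$.

\begin{theo}\label{theo:1}
$(i)$ The solution of $\calP(\bh)$ is unique up to proportionality if and only if $n_{j,k}\ge0$ for all $1\le j<k\le d+2$.

$(ii)$ If all the $n_{j,k}$ are positive, then $S(z)$ is a constant multiple of
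\begin{equation}\label{eq:I}
I_\bh(z):=\xi^\omega\int_{[0,1]^d}u_0^{\omega_0-1}(1-u_0)^{h_3-1}\prod_{i=1}^{d-1}\frac{u_i^{\omega_i-1}(1-u_i)^{n_{i,i+2}-1}}{(1-\xi u_0u_1\cdots u_i)^{n_{i,i+3}}}\,\dd\mathbf u .
\end{equation}
This integral converges for $\xi\in\C\setminus(1,\infty)$. Whenever the series \eqref{eq:F} converges,
\begin{equation}\label{eq:Ione}
I_\bh(1)=\frac{\Gamma(n_{d+1,d+2})\prod_{i=1}^d\Gamma(n_{i,i+2})}{\Gamma(h_1)\Gamma(h_2)}\,F(\bh).
\end{equation}
\end{theo}

For odd $d$, the assumption $\omega_0\ge1$ means exactly that \eqref{eq:F} converges. For even $d$ we have $\omega_0=n_{3,4}+n_{5,6}+\cdots+n_{d+1,d+2}$, so it is automatic in $(ii)$.

In the diagonal case, \eqref{eq:Pinf} and \eqref{eq:Pzero} are empty. For odd $d$ we then recover the problem and the main theorem of \cite{FR},\footnote{In the arXiv version of \cite{FR}, the indices in $U_j$ and $V_j$ are printed with $r-\rho$ in place of $\rho-j$. The proof given there uses $\rho-j$.} and for $d=2$ the problem of Beukers~\cite{beukers} for $\zeta(2)$. The conditions \eqref{eq:Pzero} at the origin are what is needed to reach $S_{r,n,\sigma}$ for $\sigma\ge2$. We do not claim \eqref{eq:Ione} as new in itself: its right-hand side is the one in Zudilin's theorem, and integrals of Sorokin's and Vasilyev's types are compared in \cite{fischler03,zlobin}. Our proof does not use these results.

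\bigskip

We shall in fact describe all approximants of smaller order as well. For $0\le M<\omega_0$, let $\calP(\bh,M)$ be the problem $\calP(\bh)$ with $\omega$ replaced by $\omega-M$ in \eqref{eq:Pmain}. Put
$$
\kappa:=\frac{h_0}2,\qquad\alpha_j:=\kappa+1-h_j,\qquad[a]:=\frac{\Gamma(t+a)}{\Gamma(t+1-a)},\qquad
R_P(t):=\frac{2t\,P(t^2)\,[\kappa]}{[\alpha_1]\cdots[\alpha_{d+2}]}
$$
for any polynomial $P$. Then $R_P$ is a rational function, and $F(\bh)=\sum_{k\ge0}(-1)^{(d+1)k}R_1(\kappa+k)$.

\begin{theo}\label{theo:2}
Assume that all the $n_{j,k}$ are non-negative, and let $0\le M<\omega_0$. There is an isomorphism, defined over $\Q$, from the space of polynomials $P$ of degree $\le M$ onto the space of solutions of $\calP(\bh,M)$, with the following properties.

$(i)$ If $P\ne0$, the order of $S$ at $\xi=0$ is exactly $\omega-\deg P$.

$(ii)$ Whenever the series converges (which is always the case for odd $d$),
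$$
\Gamma(h_1)\Gamma(h_2)\Gamma(h_3)\,S(1)=\sum_{k=0}^\infty(-1)^{(d+1)k}R_P(\kappa+k).
$$

$(iii)$ If $d$ is odd, then for $0\le\rho\le r$,
$$
2\,\Gamma(h_1)\Gamma(h_2)\Gamma(h_3)\,A_\rho(1)=\sum_{u}\Res_{t=u}\,(t-u)^{2\rho+2}R_P(t).
$$
\end{theo}

The isomorphism is explicit: see \eqref{eq:deff} and \eqref{eq:fP}. By $(iii)$, the linear form in odd zeta values given by the Pad\'e problem agrees coefficient by coefficient with the one given by the partial fractions of $R_P$. Every odd rational function of degree $\le-3$ with all its poles in $\Z$, or all in $\frac12+\Z$, is of the form $R_P$: take $d$ odd and large, $h_0$ large, and $h_j=1$ for $j\geq1$.

\medskip

As in \cite{FR}, the proof starts by differentiating $S$ until the functions $\mu_k$ disappear. From there on it is different, and it does not rely on Sorokin's problem for $\pi^2$. We show that the local conditions satisfied by this derivative are preserved by a hypergeometric differential operator, and we expand the derivative in generalized eigenfunctions. The idea of considering all determinations of a Pad\'e remainder belongs to the monodromy method, for which see \cite{huttner}. Relations between multiple polylogarithms and Gauss' function are well known too; see \cite{oi}.

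\medskip

In \S~\ref{sec:appli} we specialize Theorem~\ref{theo:1} and answer the question of Fischler and Rivoal. Sections~\ref{sec:polylog} and \ref{sec:hyper} contain the tools, on multiple polylogarithms and on the hypergeometric operator respectively. Both theorems are proved in \S~\ref{sec:proof}. In \S~\ref{sec:BR} we derive a non-vanishing determinant, and from it the Ball--Rivoal theorem.

\section{The Ball--Rivoal series and Vasilyev's integrals}\label{sec:appli}

\begin{coro}\label{coro}
Let $n,r\ge0$ and $1\le\sigma\le r+2$ be integers. Up to proportionality, there is exactly one non-zero family of polynomials $A_\rho,B_\rho,C_\rho$ $(0\le\rho\le r)$ and $D$, of degree at most $\sigma n$, such that
\begin{align*}
Z_0(z)+D(z)&=\gdo\big(z^{-(r+2-\sigma)n-r-1}\big)&&\text{at }z=\infty,\\
U_j(z),\ V_j(z)&=\gdo\big((1-z)^{\sigma n+1}\big)&&\text{at }z=1,\quad j=0,\ldots,r,\\
W_j(z)&=\gdo\big(z^{(\sigma-1)n}\big)&&\text{at }z=0,\quad j=0,\ldots,r+1.
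\end{align*}
Suitably normalized, $Z_0+D$ is the function $S_{r,n,\sigma}$ of \cite[\S~6]{FR}, and its value at $1$ is
$$
(-1)^{\sigma n+1}\frac{n!^{2r+4}}{(\sigma n)!^2}\sum_{k=1}^\infty(2k+n)\frac{(k-\sigma n)_{\sigma n}(k+n+1)_{\sigma n}}{(k)_{n+1}^{2r+4}}.
$$
\end{coro}

\begin{proof}
With the parameters \eqref{eq:BRpar} we have $e=(\sigma-1)n$, $n_{j,k}=n+1$, $\omega=(r+2-\sigma)n+r+1$, and $\omega_{2j-1}=\omega_{2j}=(r-j+2)(n+1)$ for $1\le j\le r+1$. Condition \eqref{eq:Pinf} is empty since $h_1=h_2$. After renaming $u_{2j-1},u_{2j}$ as $u_j,v_j$, the function $(-1)^{\sigma n+1}I_\bh$ is the integral given for $S_{r,n,\sigma}$ in \cite{FR}. Finally $R_1(k+n/2)$ is the summand above, and it vanishes for $1\le k\le\sigma n$. So Theorem~\ref{theo:1} gives the result.
\end{proof}

For any $\bh$, the zeta values that occur can be read off the Pad\'e problem. By \eqref{eq:Pone}, all the $B_\rho$ and $C_\rho$ vanish at $1$, except perhaps $C_0$ when $d$ is even. Moreover $\mu_{2\rho+3}(1)=2\zeta(2\rho+3)$ by \cite[Proposition~1]{FR}, and $\mu_{2\rho+2}(1)=2(1-2^{-2\rho-1})\zeta(2\rho+2)$ by the remark after Lemma~\ref{lem:one} below. Hence
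\begin{equation}\label{eq:form}
S(1)=\begin{cases}
D(1)+2\sum_{\rho=0}^rA_\rho(1)\,\zeta(2\rho+3)&\text{if $d$ is odd,}\\[1mm]
C_0(1)-2\sum_{\rho=0}^rA_\rho(1)\,(1-2^{-2\rho-1})\,\zeta(2\rho+2)&\text{if $d$ is even.}
\end{cases}
\end{equation}
In the diagonal case, \eqref{eq:J} and \eqref{eq:Ione} give $I_\bh(1)=J_{d,n}$. Thus Vasilyev's integrals of even weight, which are not treated in \cite{FR}, are values of Pad\'e remainders too.

\section{General results on multiple polylogarithms}\label{sec:polylog}

We denote by $\hol$ the ring of germs of holomorphic functions at the point under consideration. The zero polynomial has degree $-1$.

\subsection{A differential system}

The definitions give $\nu_1'=1/(1-z)$ and, for $j\ge1$,
$$
\lambda_{2j-1}'=\frac{\lambda_{2j-2}}{1-z},\quad
\lambda_{2j}'=\frac{\lambda_{2j-1}}{z(1-z)},\quad
\mu_{j+1}'=\frac{\lambda_j}z,\quad
\nu_{2j}'=\frac{\nu_{2j-1}}z,\quad
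\nu_{2j+1}'=\frac{\nu_{2j}}{z(1-z)}.
$$
Consider the following system in the $3r+4$ unknowns $Y=(b_{-1},c_0,b_0,\ldots,c_r,b_r,g_0,\ldots,g_r)$:
\begin{equation}\label{eq:sys}
b_{-1}'=0,\qquad c_\rho'=\frac{b_{\rho-1}}{z(1-z)},\qquad b_\rho'=\frac{c_\rho}{1-z},\qquad g_\rho'=-\frac{b_\rho}z\qquad(0\le\rho\le r).
\end{equation}
For $0\le j\le r+1$ it has the solutions
\begin{align*}
Y_j^0:&\quad c_\rho=\lambda_{2\rho-2j}(z),\quad b_\rho=\lambda_{2\rho-2j+1}(z),\quad g_\rho=-\mu_{2\rho-2j+2}(z),\\
Y_j^\infty:&\quad c_\rho=\lambda_{2\rho-2j+1}(\tfrac1z),\quad b_\rho=\lambda_{2\rho-2j+2}(\tfrac1z),\quad g_\rho=\mu_{2\rho-2j+3}(\tfrac1z)-\delta_{\rho,j-1}\log z,
\end{align*}
where $\delta_{\rho,j-1}$ is Kronecker's symbol and the formulas for $b_\rho$ include $\rho=-1$. To any solution $Y$ we attach the function
$$
S_Y:=Db_{-1}+\sum_{\rho=0}^r(A_\rho g_\rho+B_\rho b_\rho+C_\rho c_\rho).
$$
Thus $S=S_Y$ with $Y=Y_0^\infty$ if $d$ is odd, and with $Y=Y_0^0$ if $d$ is even.

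The matrix of \eqref{eq:sys} is strictly triangular, which has two standard consequences. First, there is a basis $Y_1,\ldots,Y_{3r+4}$ of solutions such that continuation along any loop adds to $Y_k$ a linear combination of $Y_1,\ldots,Y_{k-1}$. Second, let $\tau=z$, $1-z$ or $1/z$. The system has a simple pole at $\tau=0$, with nilpotent residue $\mathbf N$, so that its solutions are
\begin{equation}\label{eq:frob}
Y=\mathbf H(\tau)\exp(\mathbf N\log\tau)\,\mathbf v,\qquad\mathbf v\in\C^{3r+4},
\end{equation}
where the matrix $\mathbf H$ is holomorphic at $0$ and $\mathbf H(0)$ is the identity.

\subsection{Behaviour at $1$}

The identity behind the next lemma is the one used in \cite[\S~4]{FR} for weight functions.

\begin{lem}\label{lem:one}
We have $S=X_0+\sum_{i=1}^{d-1}X_i\,\lambda_i(\xi)$, where $X_0$ is holomorphic at $z=1$. Near this point, $\lambda_i(\xi)$ is a polynomial in $\log(1-\xi)$ of degree exactly $i$ with coefficients in $\hol$. If $S=0$, then all the $A_\rho$, $B_\rho$, $C_\rho$ and $D$ are zero.
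\end{lem}

\begin{proof}
For every solution of \eqref{eq:sys}, the function
\begin{equation}\label{eq:const}
g_\rho-\sum_{j=-1}^\rho\nu_{2\rho-2j+1}(1-z)\,b_j-\sum_{j=0}^\rho\nu_{2\rho-2j+2}(1-z)\,c_j
\end{equation}
is constant, because the terms of its derivative cancel in pairs. Eliminating the $g_\rho$ from $S$ gives the first assertion. The second follows by induction on $i$, the leading coefficient having the value $(-1)^i/i!$ at $1$.

If $S=0$, it follows that $X_{d-1}=\cdots=X_1=0$. From $U_r=B_r-A_r\log z=0$ we get $A_r=B_r=0$. Going down the list $V_r,U_{r-1},\ldots$ in the same way, we find that all the unknowns vanish, except perhaps $D$ (for odd $d$) or $C_0$ (for even $d$). This last one is then equal to $S$, so it vanishes too.
\end{proof}

Comparing the limits of \eqref{eq:const} at $0$ and at $1$ for $Y=Y_0^0$, we also get $\mu_{2\rho+2}(1)=\nu_{2\rho+2}(1)$. This number is the coefficient of $w^{2\rho+2}$ in $\prod_{k\ge1}(1-w^2/k^2)^{-1}=\pi w/\sin\pi w$, namely $2(1-2^{-2\rho-1})\zeta(2\rho+2)$.

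\subsection{Behaviour at $0$ and at $\infty$}

\begin{lem}\label{lem:local}
Assume that \eqref{eq:Pinf} holds, and that $W_j=\gdo(z^{e^+})$ for all $0\le j\le r+1$. Then for every solution $Y$ of \eqref{eq:sys},
\begin{align*}
S_Y&\in z^{-e^-}\hol+z^{e^+}\hol\log z&&\text{at }z=0,\\
S_Y&\in z^{h_1-1}\hol+z^{h_2-1}\hol\log z+\C[z]_{<h_3}\log^2z&&\text{at }z=\infty.
\end{align*}
\end{lem}

\begin{proof}
We use \eqref{eq:frob}, and write $\mathbf b_\rho,\mathbf c_\rho,\mathbf g_\rho$ for the canonical basis of $\C^{3r+4}$.

At $z=0$ we have $\mathbf N^2=0$. The image of $\mathbf N$ is spanned by the vectors $\mathbf c_j-\mathbf g_{j-1}$ for $0\le j\le r+1$, where $\mathbf c_{r+1}=\mathbf g_{-1}=0$. These are the values at $0$ of the holomorphic solutions $Y_j^0$, so that $\mathbf H(\mathbf c_j-\mathbf g_{j-1})=Y_j^0$. Hence the coefficient of $\log z$ in $S_Y$ is a linear combination of $W_0,\ldots,W_{r+1}$.

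At $z=\infty$ we have $\mathbf N^3=0$. The image of $\mathbf N^2$ is spanned by the $\mathbf g_\rho$, which are constant solutions. So the coefficient of $\log^2z$ is a linear combination of the $A_\rho$. The image of $\mathbf N$ is spanned by the $\mathbf g_\rho$ and the $\mathbf b_{j-1}$ for $1\le j\le r+1$, and $\mathbf H\mathbf b_{j-1}$ is $Y_j^\infty$ with its term $-\log z$ removed. So the coefficient of $\log z$ is a linear combination of the $A_\rho$ and of $Z_1,\ldots,Z_{r+1}$. It is $\gdo(z^{h_2-1})$ because $h_3\le h_2$.

At both points, the bound on the term without logarithm comes from the shape of the unknowns.
\end{proof}

\section{A hypergeometric operator}\label{sec:hyper}

In this section $\Lambda$ is $\Z$ or $\frac12+\Z$. For $a\in\Lambda$, the symbol $[a]$ is a rational function of $t$ of degree $2a-1$, which is even or odd according to this degree. Its zeros and poles lie in $\Lambda$, and at a point $u\ge0$ of $\Lambda$,
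\begin{equation}\label{eq:ordbr}
\ord_u[a]=1\ \text{ if }u<a,\qquad\ord_u[a]=-1\ \text{ if }u+a\le0,\qquad\ord_u[a]=0\ \text{ otherwise.}
\end{equation}
Moreover $[a][1-a]=1$, and $[a+k]/[a]=(-1)^k(a+t)_k(a-t)_k$ for $k\geq0$. For $\alpha,\beta\in\Lambda$ we let
\begin{equation}\label{eq:phi}
\varphi_t(y)=\varphi_t^{\alpha,\beta}(y):=\frac{{}_2F_1(\alpha+t,\alpha-t;\alpha+\beta;-y)}{\Gamma(\alpha+\beta)}=\sum_{k=0}^\infty\frac{[\alpha+k]}{[\alpha]}\,\frac{y^k}{k!\,\Gamma(\alpha+\beta+k)}.
\end{equation}
This function is entire and even in $t$, and it extends to $y\in\C\setminus(-\infty,-1]$. The classical formulas on ${}_2F_1$ that we use can be found in \cite[Chapter~2]{AAR}. Among them are Euler's transformation
\begin{equation}\label{eq:euler}
\varphi_t^{\alpha,\beta}=(1+y)^{\beta-\alpha}\varphi_t^{\beta,\alpha}
\end{equation}
and, for $2t\notin\Z$ and $y>1$, the connection formula $\varphi_t=\Phi_t+\Phi_{-t}$, where
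\begin{equation}\label{eq:conn}
\Phi_t:=\gamma(t)\,y^{t-\alpha}\,{}_2F_1\Big(\alpha-t,1-\beta-t;1-2t;-\frac1y\Big),\qquad\gamma(t):=\frac{\Gamma(2t)}{\Gamma(\alpha+t)\Gamma(\beta+t)}.
\end{equation}

In the rest of this section we assume that $\alpha+\beta\ge1$ and $\alpha\ge\beta$; in particular $\alpha>0$. Writing $\theta_\tau=\tau\,\dd/\dd\tau$, we have $T\varphi_t=t^2\varphi_t$, where
\begin{equation}\label{eq:T}
\begin{aligned}
T&:=(\theta_y+\alpha)^2+y^{-1}\theta_y(\theta_y+\alpha+\beta-1)\\
&\phantom{:}=(\theta_{1+y}+\alpha)^2-(1+y)^{-1}\theta_{1+y}(\theta_{1+y}+\alpha-\beta).
\end{aligned}
\end{equation}
Given a point with local coordinate $\tau$ and an integer $k\ge0$, put $E_k:=\tau^{-k}\hol+\hol\log\tau$. This space depends neither on the choice of $\tau$ nor on that of the logarithm.

\begin{lem}\label{lem:stable}
The operator $T$ preserves $E_{\alpha+\beta-1}$ at $y=0$, and $E_{\alpha-\beta}$ at $y=-1$.
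\end{lem}

\begin{proof}
Clearly $\theta_\tau$ preserves $E_k$. So does $\tau^{-1}\theta_\tau(\theta_\tau+k)$, since it sends $\tau^{-k}$ to $0$ and $\log\tau$ to $k/\tau$. Now use \eqref{eq:T}.
\end{proof}

From now on, $\oint$ stands for $\frac1{2i\pi}\int\dd t$ along a positively oriented circle centred at $0$ that encloses the poles of the rational functions in the integrand.

\begin{lem}\label{lem:kernel}
$(i)$ If $\calR$ is an odd rational function of degree $-2k-1<0$, then $\oint\calR\varphi_t$ has order exactly $k$ at $y=0$.

$(ii)$ Let $f$ be holomorphic at $0$ with $\chi(T)f=0$, where $\chi$ is a non-zero polynomial. Then $f=\oint\frac{tQ(t^2)}{\chi(t^2)}\varphi_t$ for some polynomial $Q$ of degree $<\deg\chi$.
\end{lem}

\begin{proof}
The coefficient of $y^j$ in $\varphi_t$ is a polynomial in $t$ of degree exactly $2j$, whence $(i)$. For $c\in\C$, the equation $(T-c)\sum a_jy^j=0$ reads
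$$
(j+1)(j+\alpha+\beta)a_{j+1}=\big(c-(j+\alpha)^2\big)a_j.
$$
So $T-c$ has a kernel of dimension $1$ in $\C[[y]]$, and the kernel of $\chi(T)$ has dimension at most $\deg\chi$. The integrals in $(ii)$ lie in this kernel, and by $(i)$ they form a space of dimension $\deg\chi$.
\end{proof}

We also need to know which powers of $\log y$ occur at infinity in a generalized eigenfunction. Fix $u\in\Lambda$ with $u\ge0$, and write $\varphi_{u+\eps}=\sum_i\varphi_{u,i}\,\eps^i$, with $\varphi_{u,i}=0$ for $i<0$. Put
$$
\delta:=\begin{cases}1&\text{if }u+\beta\le0,\\0&\text{otherwise,}\end{cases}\qquad\qquad
\eta:=\begin{cases}1&\text{if }u<\beta,\\0&\text{otherwise.}\end{cases}
$$

\begin{lem}\label{lem:logs}
As $y\to+\infty$ we have an expansion $\varphi_{u,i}=\sum_{v\in\Lambda,\,v\le u}y^{v-\alpha}q_{i,v}(\log y)$, where the $q_{i,v}$ are polynomials. For $i\ge0$ they have the following properties.

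$(i)$ $q_{i,v}''=q_{i-2,v}$.

$(ii)$ If $u>0$, then $\deg q_{i,u}=i-\delta$. If $u=0$ and $i$ is even, then $\deg q_{i,0}=i+1-\delta$.

$(iii)$ If $i$ is even, then $\max(\deg q_{i,u},\deg q_{i,-u})\ge i+\eta$.
\end{lem}

\begin{proof}
Apply Cauchy's formula on $|\eps|=1/4$, and integrate the connection formula term by term. For all $i\in\Z$ this gives the expansion, with
$$
q_{i,v}(L)=\Res_{\eps=0}\ \eps^{-i-1}\big(\gamma_v^+(\eps)\exp(\eps L)+\gamma_v^-(\eps)\exp(-\eps L)\big).
$$
Here $\gamma_v^\pm(\eps)$ is the coefficient of $y^{v-\alpha\pm\eps}$ in $\Phi_{\pm(u+\eps)}$, a meromorphic function of $\eps$. Assertion $(i)$ follows.

If $u>0$, then $\gamma_u^-=0$, and $\gamma_u^+(\eps)=\gamma(u+\eps)$ has order $\delta$ at $\eps=0$. If $u=0$, then $\gamma_0^\pm(\eps)=\gamma(\pm\eps)$ has order $\delta-1$, and for even $i$ the two terms contribute equally. This proves $(ii)$.

By $(i)$, it is enough to prove $(iii)$ for $i=0$. Since $\varphi_u\neq0$ and $T\varphi_u=u^2\varphi_u$, the largest $v$ with $q_{0,v}\ne0$ satisfies $v^2=u^2$. This settles the case $\eta=0$. If $\eta=1$, then $\alpha-u\ge\beta-u\ge1$, so that $\gamma_{-u}^-(\eps)=\gamma(-u-\eps)$ has a simple pole at $0$, with residue $c\ne0$, say. As $q_{i,-u}=0$ for all $i<0$, the sum $\gamma_{-u}^++\gamma_{-u}^-$ is holomorphic at $0$. Hence $q_{0,-u}(L)=-2cL+\text{constant}$.
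\end{proof}

\section{Resolution of the Pad\'e problem $\calP(\bh)$}\label{sec:proof}

We first show that the inequalities $n_{j,k}\ge0$ are necessary for uniqueness. In \S\S~\ref{ssec:first}--\ref{ssec:coef} we assume them and prove Theorem~\ref{theo:2}, whose case $M=0$ shows that they are sufficient. Theorem~\ref{theo:1}$(ii)$ is proved in \S~\ref{ssec:int}.

\subsection{Necessity of the inequalities}

The smallest of the $n_{j,k}$ is $n_{1,2}$, $n_{1,d+2}$ or (if $d\ge3$) $n_{d+1,d+2}$. Suppose that it is negative. In each case we find a set of equations of $\calP(\bh)$ that outnumber the unknowns they involve. The system is then linearly dependent, and its space of solutions has dimension at least $2$.

If $n_{1,2}<0$, then $e>h_3$. The condition on $W_{r+1}=-A_r$ gives $e$ equations in $h_3$ unknowns.

The conditions on $Z_{r+1}=B_r$, $W_{r+1}$ and $U_r$ give $h_1-h_2+e^++h_{d+2}$ equations in the $h_3+h_1+e^-$ coefficients of $A_r$ and $B_r$. The excess of equations is $-n_{1,d+2}$, which settles the second case.

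If $d\ge3$, add to these the $h_{d+1}$ equations on $V_r$, and the $e^-$ equations saying that $W_r$ has no pole at $0$. The latter do not involve the polynomial $A_{r-1}$, so the only new unknowns are the $h_1+e^-$ coefficients of $C_r$. The excess becomes $-n_{d+1,d+2}$, which settles the third case.

\subsection{First reduction}\label{ssec:first}

From now on all the $n_{j,k}=\alpha_j+\alpha_k-1$ are non-negative, and we consider a non-zero solution of $\calP(\bh,M)$. By Lemma~\ref{lem:one}, $S\ne0$. Lemma~\ref{lem:local} applies: if $d$ is even, the condition on $W_0$ follows from $\omega-M\ge h_3\ge e^+$.

Let $\Lambda:=\kappa+\Z$, $y:=\xi/(1-\xi)$ and $\alpha:=\alpha_2$, and put
\begin{align*}
d\text{ odd:}&\quad x:=z-1=\frac1y,&&\beta:=1-\alpha_1,&&\Pi:=[\alpha_1][\alpha_3][\alpha_4]\cdots[\alpha_{d+2}];\\
d\text{ even:}&\quad x:=1-z=\frac1{1+y},&&\beta:=\alpha_1,&&\Pi:=[\alpha_3][\alpha_4]\cdots[\alpha_{d+2}].
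\end{align*}
The rational function $\Pi$ is even. Its degree is $2N$, where $N=\omega_0+h_2$ if $d$ is odd and $N=\omega_0$ if $d$ is even.

For even $d$, the points $y=0,-1$ correspond to $z=0,\infty$, and $(\alpha+\beta-1,\alpha-\beta)=(n_{1,2},h_1-h_2)$. For odd $d$ the two points are exchanged, and so are the two numbers. In both cases $y=\infty$ corresponds to $z=1$, and the assumptions of \S~\ref{sec:hyper} hold. We define, as functions of $y$,
\begin{equation}\label{eq:deff}
f:=x^{1+h_3-h_2}\Big(-\frac{\dd}{\dd x}\Big)^{h_3}S,\qquad f_Y:=x^{1+h_3-h_2}\Big(-\frac{\dd}{\dd x}\Big)^{h_3}S_Y.
\end{equation}
Since $M<\omega_0$, the differentiation does not kill the leading term of $S$ at $\xi=0$. Hence $f$ is holomorphic at $y=0$, and
\begin{equation}\label{eq:ordf}
\ord_{y=0}f=N-1-\omega+\ord_{\xi=0}S.
\end{equation}

For $u\in\Lambda$ let $m(u):=\#\{j\ge3:u<\alpha_j\}$. Let $\calL$ be the space of functions that have, for large $y>0$, a convergent expansion
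$$
\sum_{u\in\Lambda}y^{u-\alpha}q_u(\log y),\qquad q_u\text{ a polynomial of degree}<m(u).
$$
As $m$ is non-increasing, $T$ preserves $\calL$.

\begin{lem}\label{lem:first}
We have $f\in\calL$. For every solution $Y$ of \eqref{eq:sys}, the function $f_Y$ belongs to $E_{\alpha+\beta-1}$ at $y=0$, to $E_{\alpha-\beta}$ at $y=-1$, and to $y^{h_2-1}\hol[\log y]$ at $y=\infty$.
\end{lem}

\begin{proof}
Differentiate $h_3$ times the expansions of Lemma~\ref{lem:local}. At $z=0$ we get an element of $z^{e-h_3}\hol+\hol\log z=E_{n_{1,2}}$, whatever the sign of $e$. At $z=\infty$ the term in $\log^2z$ disappears, and we get an element of $z^{h_1-h_3-1}\hol+z^{h_2-h_3-1}\hol\log z$. Hence $f_Y\in E_{h_1-h_2}$ there. At $z=1$ we have $S_Y\in\hol[\log x]$ by \eqref{eq:frob}, so that $f_Y\in x^{1-h_2}\hol[\log x]$.

By Lemma~\ref{lem:one}, \eqref{eq:Pone} and the ordering of $h_4,\ldots,h_{d+2}$, we can write $S=\sum_{k\ge0}x^kp_k(\log x)$ with $\deg p_k\le\#\{j\ge4:h_j\le k\}$. The operator
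$$
x^{h_3}(\dd/\dd x)^{h_3}=\theta_x(\theta_x-1)\cdots(\theta_x-h_3+1)
$$
acts on each term separately. It does not raise the degree of $p_k$, and it lowers it if $k<h_3$ and $p_k\neq0$. Therefore $f=\sum_{k\ge0}x^{k+1-h_2}\widetilde p_k(\log x)$ with $\deg\widetilde p_k<\#\{j\ge3:h_j\le k\}$. For $u=\kappa-k$, the exponent is $\alpha-u$ and the bound is $m(u)$. Since $m$ is non-increasing, passing from the coordinate $x$ to $1/y$ gives $f\in\calL$.
\end{proof}

\subsection{Second reduction}

We now replace $f$ by a rational function.

\begin{lem}\label{lem:second}
There is an odd rational function $\calR$, of negative degree and with all its poles in $\Lambda$, such that $f=\oint\calR\varphi_t$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the space of multivalued analytic functions on $\C\setminus\{0,-1\}$ all of whose determinations satisfy the three local conditions stated for $f_Y$ in Lemma~\ref{lem:first}. It contains every $f_Y$, because the determinations of $f_Y$ are functions of the same kind. By Lemma~\ref{lem:stable} and \eqref{eq:T}, it is stable under $T$.

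The single-valued elements of $\mathcal E$ are rational functions with poles of bounded order at $0$, $-1$, $\infty$ and no others. They form a $T$-stable space $\mathcal K$ of finite dimension. Let $\chi$ be the characteristic polynomial of $T$ on $\mathcal K$. An eigenfunction of degree $k$ in $y$ has eigenvalue $(k+\alpha)^2$, so the roots of $\chi(t^2)$ lie in $\Lambda$.

We claim that $\chi(T)^kf_{Y_k}=0$ for $1\le k\le3r+4$. Suppose that this holds for all smaller indices. Continuation along a loop changes $f_{Y_k}$ by a linear combination of $f_{Y_1},\ldots,f_{Y_{k-1}}$. So $\chi(T)^{k-1}f_{Y_k}$ is single-valued, hence belongs to $\mathcal K$ and is killed by $\chi(T)$. This proves the claim. In particular $\chi(T)^{3r+4}f=0$, and Lemma~\ref{lem:kernel}$(ii)$ applies.
\end{proof}

\subsection{The poles of $\calR$}

\begin{prop}\label{prop:poles}
There is a polynomial $P$ such that
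\begin{equation}\label{eq:fP}
f(y)=\oint\frac{t\,P(t^2)}{\Pi(t)}\,\varphi_t^{\alpha,\beta}(y).
\end{equation}
\end{prop}

\begin{proof}
The rational function $\Pi\calR/t$ is even and its poles lie in $\Lambda$. So it is enough to show that it has no pole at a given $u\in\Lambda$ with $u\ge0$. Let $p\geq0$ and $p'\geq0$ be the orders of $u$ as a pole of $\calR$ and of $\calR/t$. Then $p'=p$, unless $u=0$ and $p>0$; in that case $p$ is odd and $p'=p+1$. We must prove that $p'\le\ord_u\Pi$.

Let $0\le i<p$, with $i$ even if $u=0$. By Hermite interpolation, there is a polynomial $Q$ such that $Q(t^2)\calR(t)$ has no poles but $\pm u$, and has polar part $(t-u)^{-i-1}$ at $u$. Then $Q(T)f$ equals $2\varphi_{u,i}$ if $u>0$, and $\varphi_{0,i}$ if $u=0$. Since $f\in\calL$ and $T$ preserves $\calL$,
\begin{equation}\label{eq:inL}
\varphi_{u,i}\in\calL\quad\text{for all such }i.
\end{equation}

\emph{First case: $u+\alpha_j\ge1$ for all $j\geq1$.} By \eqref{eq:ordbr}, we have $\ord_u\Pi=m(u)+\delta$ for either parity of $d$. If $p=0$ there is nothing to prove. Otherwise, \eqref{eq:inL} with $i=p-1$ and Lemma~\ref{lem:logs}$(ii)$ give $p'-1-\delta<m(u)$, as required.

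\emph{Second case: $u+\alpha_k\le0$ for some $k$.} Then $\alpha_j\ge1-\alpha_k\ge u+1$ for all $j\ne k$. As $\alpha_1\le\alpha_2\le\alpha_3$, we have $k=1$ or $k\ge4$. The definitions and \eqref{eq:ordbr} give the following values.
$$
\begin{array}{l|ccc}
&\ord_u\Pi&m(-u)&\eta\\\hline
k=1,\ d\text{ even}&d&d&0\\
k=1,\ d\text{ odd}&d-1&d&1\\
k\ge4,\ d\text{ even}&d-2&d-1&1\\
k\ge4,\ d\text{ odd}&d-1&d-1&0
\end{array}
$$
In each line, $i:=\ord_u\Pi$ is even and non-negative, and $i+\eta=m(-u)\ge m(u)$. By Lemma~\ref{lem:logs}$(iii)$, $\varphi_{u,i}\notin\calL$. Hence $p\le i$ by \eqref{eq:inL}. As $i$ is even, this implies $p'\le i$.
\end{proof}

By Lemma~\ref{lem:kernel}$(i)$, $f$ determines the polynomial $P$ of degree $<N$ in \eqref{eq:fP}, and $\ord_{y=0}f=N-1-\deg P$. Comparing with \eqref{eq:ordf}, we get
$$
\deg P=\omega-\ord_{\xi=0}S\le M.
$$
We have thus constructed an injective linear map from the solutions of $\calP(\bh,M)$ to the polynomials of degree $\le M$. The count in the introduction shows that the solutions form a space of dimension at least $M+1$. So this map is an isomorphism. It is defined over $\Q$, because the linear system and all the Taylor series involved have rational coefficients. This proves Theorem~\ref{theo:2}$(i)$ and Theorem~\ref{theo:1}$(i)$.

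\subsection{The value at $1$}

We keep the notation $\calR=tP(t^2)/\Pi$. Let $x_*$ be the value of $x$ at $\xi=0$, that is, $1$ or $+\infty$. In view of the order of $S$ at this point, Taylor's formula gives
\begin{equation}\label{eq:taylor}
S\big|_{x=x_0}=\frac1{\Gamma(h_3)}\int_{x_0}^{x_*}(x-x_0)^{h_3-1}x^{h_2-h_3-1}f\,\dd x\qquad(0<x_0<x_*).
\end{equation}
Since $f\in\calL$ and $m(u)=0$ for $u\ge\kappa$, we have $x^{h_2-2}f=\gdo(|\log x|^d)$ as $x\to0$. Letting $x_0\to0$, we obtain
\begin{equation}\label{eq:Sone}
\Gamma(h_3)\,S(1)=\int_0^\infty x^{h_2}f\,\dd y.
\end{equation}
The zeros of the $[\alpha_j]$ satisfy $|t|\le\kappa-1$, so in this subsection we take $\oint$ along $|t|=\kappa-\frac14$. By \eqref{eq:conn} and the maximum principle, $\varphi_t(y)=\gdo(y^{h_2-5/4})$ as $y\to+\infty$, uniformly on and inside this circle. This justifies the exchanges of integrals below.

\medskip

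\emph{Assume that $d$ is odd.} Let $\varphi_t^*$ be $\varphi_t$ minus its Taylor polynomial of degree $h_2-1$ in $y$. By \eqref{eq:ordf}, $f$ has order at least $h_2$, so that $f=\oint\calR\varphi_t^*$. For $-h_2<s<1-h_2$ and $|t|\le\kappa-\frac14$,
$$
\int_0^\infty y^{s-1}\varphi_t^*(y)\,\dd y=\frac{\Gamma(s)\Gamma(\alpha+t-s)\Gamma(\alpha-t-s)}{\Gamma(\alpha+t)\Gamma(\alpha-t)\Gamma(\alpha+\beta-s)}.
$$
Indeed, for purely imaginary $t$ the right-hand side is the classical Mellin transform of $\varphi_t$ in the strip $0<\operatorname{Re}s<\alpha$, and subtracting the Taylor polynomial continues it to the stated range of $s$. Both sides are analytic in $t$. With $s=1-h_2-\eps$ we get
$$
\int_0^\infty y^{-h_2-\eps}f\,\dd y=\frac{\Gamma(1-h_2-\eps)}{\Gamma(h_1+\eps)}\oint\calR(t)\,\frac{\Gamma(\kappa+\eps+t)\Gamma(\kappa+\eps-t)}{\Gamma(\alpha+t)\Gamma(\alpha-t)}.
$$
As $\eps\to0^+$, the left-hand side tends to \eqref{eq:Sone}, and $\Gamma(1-h_2-\eps)\sim(-1)^{h_2}/(\Gamma(h_2)\eps)$. At $\eps=0$ the integrand on the right is $(-1)^{h_2-1}R_P/2$. The function $R_P$ is odd, of degree $2\deg P-2\omega-1\le-3$, so that $\oint R_P=0$. With $\psi=\Gamma'/\Gamma$, it follows that
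$$
\Gamma(h_1)\Gamma(h_2)\Gamma(h_3)\,S(1)=-\frac12\oint R_P(t)\big(\psi(\kappa+t)+\psi(\kappa-t)\big)=-\oint R_P(t)\,\psi(\kappa-t).
$$
Now $\psi(\kappa-t)=\psi(\kappa)+\sum_{k\ge0}\big(\frac1{\kappa+k}+\frac1{t-\kappa-k}\big)$ uniformly on the circle, and $\oint\frac{R_P(t)}{t-\kappa-k}=-R_P(\kappa+k)$. This proves Theorem~\ref{theo:2}$(ii)$ for odd $d$.

\medskip

\emph{Assume that $d$ is even.} Pfaff's transformation reads
$$
\Gamma(\alpha+\beta)\,\varphi_t(y)=(1-z)^{\alpha+t}\,{}_2F_1(\alpha+t,\beta+t;\alpha+\beta;z).
$$
Termwise integration over $0<z<1$ converges absolutely for $|\operatorname{Re}t|<\kappa$, and gives
$$
\int_0^\infty x^{h_2}\varphi_t\,\dd y=\sum_{k=0}^\infty\frac{(\alpha+t)_k(\beta+t)_k}{\Gamma(\alpha+\beta+k)\,(\kappa+t)_{k+1}}
=\frac1{[\alpha][\beta]}\sum_{j=n}^\infty\frac{(t+1-\alpha)_j(t+1-\beta)_j\,\Gamma(\kappa+t)}{j!\,\Gamma(\kappa+t+1-n+j)},
$$
where $n=\alpha+\beta-1$ and $j=k+n$. By Gauss' theorem, the last sum extended to all $j\ge0$ is $\Gamma(\kappa+t)\Gamma(\kappa-t)/(\Gamma(h_1)\Gamma(h_2))$. The terms with $j<n$ are polynomials in $t$ of degree at most $2n-2$, while $[\alpha][\beta]$ has degree $2n$. So they contribute nothing once we multiply by $\calR$ and apply $\oint$. Hence
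$$
\Gamma(h_1)\Gamma(h_2)\Gamma(h_3)\,S(1)=\oint\frac{\calR(t)\,\Gamma(\kappa+t)\Gamma(\kappa-t)}{[\alpha][\beta]}=\frac12\oint\frac{\pi R_P(t)}{\sin\pi(\kappa-t)}.
$$
The last integrand is odd. Its poles outside the circle are the points $\pm(\kappa+k)$, $k\geq0$, where the residue is $-(-1)^kR_P(\kappa+k)$. If the series converges, then $R_P=\gdo(1/t)$. The integral along $|t|=\kappa+k+\frac12$ then tends to $0$ as $k\to\infty$, because $\int|\dd t|/|\sin\pi(\kappa-t)|$ stays bounded. This completes the proof of Theorem~\ref{theo:2}$(ii)$.

\subsection{The coefficients of the linear form}\label{ssec:coef}

Let $d$ be odd. On polynomials in $\log y$ with coefficients meromorphic at $y=\infty$, let $\nabla$ be the derivation with respect to $\log y$. It commutes with $\dd/\dd z$ and with multiplication by rational functions. We have
$$
\sum_{k\ge0}\lambda_{2k}(1/z)\,\eps^{2k}=\varphi_\eps^{0,1}(y)=(1+y)\varphi_\eps^{1,0}(y),
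$$
because the first two members are the power series with constant term $1$ killed by $(1+y)\theta_y^2-\eps^2y$. By Lemma~\ref{lem:logs}$(i)$ for the pair $(1,0)$, we get $\nabla^2\lambda_k(1/z)=\lambda_{k-2}(1/z)$ for even $k$. Applying $\theta_y$ gives the same relation for odd $k$.

Since $\deg A_\rho<h_3$, the function $f_Y$ is a linear combination of the $b_\rho$ and $c_\rho$ alone, whose coefficients are rational functions independent of $Y$. Therefore $\nabla^{2j}f=f_{Y_j^\infty}$ for $1\le j\le r+1$. On the other hand, \eqref{eq:fP} and Lemma~\ref{lem:logs}$(i)$ give
$$
\nabla^{2j}f=\sum_{u\in\Lambda}\Res_{t=u}\,(t-u)^{2j}\calR(t)\varphi_t.
$$
We continue these two expressions along $y>0$, and compare their coefficients of $y^{h_2-1}$ at $y=0$.

The function $S_{Y_j^\infty}=Z_j-A_{j-1}\log z$ is $-A_{j-1}\log x$ plus a Laurent series in $1/x$. The operator $x^{h_3}(-\dd/\dd x)^{h_3}$ preserves each space $x^k\C[\log x]$, kills constants, and sends $-\log x$ to $\Gamma(h_3)$. So the coefficient in $f_{Y_j^\infty}$ is $\Gamma(h_3)A_{j-1}(1)$. By \eqref{eq:phi}, the coefficient in $\calR\varphi_t$ is $R_P/(2\Gamma(h_1)\Gamma(h_2))$. Taking $j=\rho+1$, we obtain Theorem~\ref{theo:2}$(iii)$.

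\subsection{Explicit multiple integrals}\label{ssec:int}

Let now all the $n_{j,k}$ be positive, and take $P=1$. For $1\le i<d$, the number $\omega_i$ is a non-empty sum of some of the $n_{j,k}$, so $\omega_i\ge1$. We remove the factors of $\Pi$ two at a time. This is an analogue of the iteration behind Andrews' identity, which Krattenthaler and Rivoal~\cite{kratriv} applied to Zudilin's theorem. We work with small $y>0$.

For $a,b\in\Lambda$ put
$$
K_{a,b}:=[a]\,y^a\varphi_t^{a,1-b}(y)=\sum_{s\in\Lambda}\frac{[s]\,y^s}{\Gamma(s+1-a)\Gamma(s+1-b)}.
$$
This is symmetric in $a$ and $b$, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:K}
K_{a,b}=[a][b]\,\xi^{a+b-1}K_{1-a,1-b}.
\end{equation}
For $1\le i\le d$ we define, with $\oint$ along a large circle,
$$
G_i:=\oint\frac{t\,K_{1-\alpha_i,1-\alpha_{i+1}}}{[\alpha_{i+2}]\cdots[\alpha_{d+2}]}\quad(d-i\text{ even}),\qquad
G_i:=\oint\frac{t\,K_{1-\alpha_i,\alpha_{i+1}}}{[\alpha_{i+1}]\cdots[\alpha_{d+2}]}\quad(d-i\text{ odd}).
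$$
Let $s_i:=\omega_i+\alpha_{i+2}-1$. For $s<s_i$, the coefficient of $y^s$ in the integrand is $\gdo(t^{-3})$ and does not contribute. We define $H_i$ by
$$
G_i=\xi^{s_i}(1-\xi)^{1-\alpha_{i+2}}H_i(\xi).
$$
In $G_d$ the terms with $s>s_d=\alpha_{d+2}-1$ do not contribute either, being polynomials in $t$. Hence $H_d$ is the constant $1/(\Gamma(n_{d,d+2})\Gamma(n_{d+1,d+2}))$.

For $i<d$, let $G_i^*$ be obtained from $G_i$ by replacing the index $1-\alpha_i$ with $\alpha_{i+2}$. Then $G_i^*=G_{i+1}$ if $d-i$ is even, and $G_i^*=\xi^{n_{i+1,i+2}}G_{i+1}$ if $d-i$ is odd, by \eqref{eq:K}. In both cases
$$
G_i^*=\xi^{s_i}(1-\xi)^{1-\alpha_{i+3}}H_{i+1}(\xi).
$$
The function $y^{-\alpha_{i+2}}G_i^*$ is a power series of order at least $\omega_i-1\ge0$, and termwise integration shows that
$$
y^{\alpha_i-1}G_i(y)=\frac1{\Gamma(n_{i,i+2})}\int_0^y(y-w)^{n_{i,i+2}-1}w^{-\alpha_{i+2}}G_i^*(w)\,\dd w.
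$$
The substitution $w=\xi u/(1-\xi u)$ turns this into
\begin{equation}\label{eq:rec}
H_i(\xi)=\frac1{\Gamma(n_{i,i+2})}\int_0^1\frac{u^{\omega_i-1}(1-u)^{n_{i,i+2}-1}}{(1-\xi u)^{n_{i,i+3}}}\,H_{i+1}(\xi u)\,\dd u.
\end{equation}

By \eqref{eq:fP} and \eqref{eq:K}, $y^\alpha f$ equals $G_1$ if $d$ is even, and $\xi^{n_{1,2}}G_1$ if $d$ is odd. In both cases $f=\xi^{N-1}(1-\xi)^{1+h_3-h_2}H_1(\xi)$. So $x^{h_2-h_3-1}f$ is $\xi^{\omega-h_3}H_1(\xi)$ for even $d$, and $\xi^{\omega+h_3}H_1(\xi)$ for odd $d$. In both cases \eqref{eq:taylor} becomes
$$
S(z)=\frac{\xi^\omega}{\Gamma(h_3)}\int_0^1u_0^{\omega_0-1}(1-u_0)^{h_3-1}H_1(\xi u_0)\,\dd u_0.
$$
Inserting \eqref{eq:rec} for $i=1,\ldots,d-1$, we find
$$
I_\bh(z)=\Gamma(h_3)\,\Gamma(n_{d+1,d+2})\prod_{i=1}^d\Gamma(n_{i,i+2})\cdot S(z).
$$
This extends to $\xi\in\C\setminus[1,\infty)$ by analytic continuation. It extends to $\xi=1$ by monotone convergence, since $S(1)$ is finite. Formula \eqref{eq:Ione} now follows from Theorem~\ref{theo:2}$(ii)$, and Theorem~\ref{theo:1} is proved.

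\section{Back to the irrationality of odd zeta values}\label{sec:BR}

As in Hermite's method, uniqueness for neighbouring parameters forces a determinant to be non-zero.

\begin{prop}\label{prop:det}
Assume that $h_j\ge2$ for all $j$, that all the $n_{j,k}$ are positive, and that $\omega_0\ge r+2$. Then the $r+2$ linear forms \eqref{eq:form} attached to $P(t^2)=1,t^2,\ldots,t^{2r+2}$ have linearly independent vectors of coefficients.
\end{prop}

\begin{proof}
Consider a solution of $\calP(\bh,r+1)$ for which all coefficients in \eqref{eq:form} are zero. Then all the $A_\rho$, $B_\rho$, $C_\rho$ and $D$ vanish at $1$. Let $\bh'=(h_0-3;h_1-1,\ldots,h_{d+2}-1)$, so that
$$
e'=e,\qquad n_{j,k}'=n_{j,k}-1\ge0,\qquad\omega_0'=\omega_0-r-1\ge1.
$$
We have $\omega'=\omega-r-1$ for odd $d$, and $\omega'=\omega-r-2$ for even $d$. In both cases, dividing by $1-z$ gives a solution of $\calP(\bh')$ whose remainder has order at least $\omega'+1$ at $\xi=0$. By Theorem~\ref{theo:2}$(i)$, it is zero.
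\end{proof}

This yields a proof of the kind asked for in \cite{FR}. Let $a=2r+4$, $1\le\sigma\le r+1$ and $n\ge1$, and write
$$
\mathsf R_n(k):=n!^{a-2\sigma}\frac{(k-\sigma n)_{\sigma n}(k+n+1)_{\sigma n}}{(k)_{n+1}^a}=\sum_{l=1}^a\sum_{j=0}^n\frac{c_{l,j}}{(k+j)^l}.
$$
Let $\Delta_n=\operatorname{lcm}(1,\ldots,n)=\exp(n+o(n))$. We take from \cite{BR} the two elementary estimates
$$
\Delta_n^{a-l}c_{l,j}\in\Z,\qquad|c_{l,j}|\le\big(2^{a-2\sigma}(2\sigma+1)^{2\sigma+1}\big)^{n+o(n)}.
$$
Both remain true when $\mathsf R_n(k)$ is multiplied by $(2k+n)^{2i+1}$ with $0\le i\le r+1$. So the numbers
$$
L_{n,i}:=\Delta_n^a\sum_{k=1}^\infty(2k+n)^{2i+1}\mathsf R_n(k),\qquad0\le i\le r+1,
$$
are linear forms in $1,\zeta(3),\ldots,\zeta(2r+3)$ with integer coefficients of size at most $\mathfrak b^{n+o(n)}$, where $\mathfrak b=\exp(a)\,2^{a-2\sigma}(2\sigma+1)^{2\sigma+1}$. They are linearly independent forms, by Theorem~\ref{theo:2}$(ii)$, $(iii)$ and Proposition~\ref{prop:det} applied to \eqref{eq:BRpar}. The summand vanishes for $k\le\sigma n$, and for $k>\sigma n$ we have
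$$
0<\mathsf R_n(k)\le3^{\sigma n}(n/k)^{(a-2\sigma)n}k^{-a}\le\big(3^\sigma\sigma^{2\sigma-a}\big)^n\,\sigma n\,k^{-a-1}.
$$
Hence $|L_{n,i}|\le\mathfrak a^{n+o(n)}$, where $\mathfrak a=\exp(a)\,3^\sigma\sigma^{2\sigma-a}$.

When $\mathfrak a<1$, Siegel's criterion (see \cite{fischler18}) states that such full systems of independent forms imply
$$
\dim_\Q\big(\Q+\Q\zeta(3)+\Q\zeta(5)+\cdots+\Q\zeta(2r+3)\big)\ge1-\frac{\log\mathfrak a}{\log\mathfrak b}.
$$
With $\sigma=\lfloor a/\log^2a\rfloor$ and $r\to\infty$, the right-hand side is $(1+o(1))\frac{\log r}{1+\log2}$.

This is the bound of Ball and Rivoal, and we claim no new Diophantine result; much stronger ones are known \cite{fischler21,FLSZ}. Siegel's criterion was already used for this purpose by Fischler~\cite{fischler18}, with a Pad\'e problem of depth $1$ and a version of Shidlovsky's lemma. Here the independence of the forms comes from the exact resolution of a Pad\'e problem for multiple polylogarithms.

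\def\refname{Bibliography}
\end{document}
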